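\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Ha{\mathbb{H}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\an}[1]{\langle{#1}\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\xra}{\xrightarrow}
\newcommand{\mdot}{M^\circ}
\newcommand{\Sq}{Sq}
\newcommand{\F}{\mathcal{F}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Contact structures on $9$-manifolds and maps to the $8$-sphere}
\author{Claude}
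\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Crowley and Yang determined which closed orientable $9$-manifolds carry a
contact structure. We give a short proof of their theorem.

The main point is that, modulo complex bundles, the stable tangent bundle of a
spin$^c$ $9$-manifold is pulled back from the $8$-sphere. For a spin manifold,
both remaining obstructions are then read off from one mod~$2$ index by letting
the spin structure vary. Along the way we prove, without bordism theory, that
$W_7$ vanishes on spin$^c$ $9$-manifolds.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Throughout, $M$ is a closed connected smooth oriented $9$-manifold. An almost
contact structure on $M$ is a reduction of its structure group to $U(4)$. Every
contact structure on $M$ is co-orientable, because $\alpha\wedge(d\alpha)^4$
changes sign with $\alpha$, and so it yields such a reduction. Conversely, a
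closed almost contact manifold carries a contact structure by the theorem of
Borman, Eliashberg and Murphy \cite[Theorem 1.1]{BEM}. Being almost contact is
equivalent to being stably complex \cite[Lemma 2.17]{BCS}. Writing $\wt{TM}$
for the stable tangent bundle and $r$ for real reduction, we therefore have
\begin{equation}\label{eq:contact}
M \text{ admits a contact structure}
\iff \wt{TM}\in \im\bigl(r\colon \wt K(M)\to\wt{KO}(M)\bigr).
\end{equation}

The first obstructions to a stable complex structure were identified by Massey
\cite{Ma} and Thomas \cite{Th67}, and Heaps \cite{He} settled the existence
problem for $8$-manifolds. Crowley and Yang \cite{CY} settled it for
$9$-manifolds. The purpose of this paper is to give a simpler proof of their
result.

\subsection{Statement of results}
Cohomology is integral unless coefficients are shown, $\rho$ is reduction
mod~$2$, $\beta$ is the integral Bockstein and $W_{i+1}=\beta w_i$. For
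$x\in H^2(M)$, let $l_x\in\wt K(M)$ be the reduced class of the line bundle with
first Chern class $x$. If $W_3(M)=0$ and $c$ is an integral lift of $w_2(M)$,
then $\wt{TM}-r(l_c)$ is spin, and we put
\[
p_c(M):=-q_1\bigl(\wt{TM}-r(l_c)\bigr)\in H^4(M),
\]
where $q_1$ is the spin characteristic class with $2q_1=p_1$.

Two further invariants are recalled in Section~\ref{ss:invariants}. Thomas's
secondary operation $\Omega$ assigns a coset of
$\Sq^2\rho H^6(M)\subseteq H^8(M;\Z/2)$ to each $u\in H^4(M)$ with
$\beta\Sq^2\rho u=0$. A spin structure $s$ on $M$ determines a class
$\wh\phi(M)=\wh\phi(M,s)\in H^5(M;\Z/2)$, and we put
\[
\sigma(M,s):=\an{w_4(M)\cup\wh\phi(M,s),[M]}\in\Z/2 .
\]

\begin{theorem}[{Crowley and Yang \cite[Theorem 1.1]{CY}}]\label{thm:main}
There is a contact structure on $M$ if and only if either
\begin{enumerate}
\item[(a)] $w_2(M)=0$, $w_8(M)=0$ and $w_4(M)\cup\wh\phi(M)=0$, or
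\item[(b)] $w_2(M)\neq0$, $W_3(M)=0$ and $\Omega(p_c(M))=0$.
\end{enumerate}
The spin structure in \textup{(a)} and the lift $c$ in \textup{(b)} may be
chosen arbitrarily.
\end{theorem}

We deduce Theorem~\ref{thm:main} from three statements, all proved below. The
first is also due to Crowley and Yang \cite[Theorem 1.6]{CY}.

\begin{theorem}\label{thm:W7}
If $W_3(M)=0$, then $W_7(M)=0$.
\end{theorem}

Let $b\in\wt{KO}(S^8)\cong\Z$ and $\iota\in H^8(S^8;\Z/2)$ be generators, and
set
\[
\F(M):=\{\,f\colon M\to S^8 \mid \wt{TM}-f^*b\in\im r\,\}.
\]

\begin{theorem}\label{thm:sphere}
If $W_3(M)=0$, then $\F(M)$ is not empty, and for every integral lift $c$ of
$w_2(M)$ the coset $\Omega(p_c(M))$ is defined and equals
$\{f^*\iota\mid f\in\F(M)\}$.
\end{theorem}

A spin structure $s$ gives $M$ a fundamental class in $KO$-homology \cite{ABS}.
Evaluation on this class is the mod~$2$ index
$\ind_s\colon\wt{KO}(M)\to KO^{-9}(\pt)=\Z/2$.

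\begin{theorem}\label{thm:sigma}
For every spin structure $s$ on $M$ and every $a\in H^1(M;\Z/2)$,
\begin{enumerate}
\item[(a)] $\sigma(M,s)=\ind_s(\wt{TM})$;
\item[(b)] $\sigma(M,s+a)-\sigma(M,s)=\an{a\,w_8(M),[M]}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (a) appears in \cite[\S4.2]{CY}. Part (b) shows that $\sigma(M,s)$ is
independent of $s$ exactly when $w_8(M)=0$. Thus
Theorem~\ref{thm:main}(a) says that a spin $9$-manifold carries a contact
structure if and only if $\ind_s(\wt{TM})=0$ for every spin structure $s$.
\end{remark}

\subsection{The outline of the proof}\label{ss:outline}
By duality, Theorem~\ref{thm:W7} amounts to the vanishing of $\Sq^4\Sq^2$ on
torsion classes of degree $3$. We realise such a class as $w_4$ of a spin bundle
over the suspension $\Sigma M$ and apply Wu's formula to that bundle.

Once $W_7(M)=0$, the class $p_c(M)$ is the second Chern class of an
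$SU$-bundle. Subtracting this bundle and $l_c$ from $\wt{TM}$ leaves a spin
bundle with $q_1=0$, and on a $9$-complex such a bundle comes from a map $f$ to
$S^8$. This gives Theorem~\ref{thm:sphere}.

If $f^*\iota=0$, only a class on the top cell remains. That class is complex
when $w_2(M)\ne0$, and the index detects it when $w_2(M)=0$. In the second case
we find $f^*\iota$ by replacing $s$ with $s+a$. This changes the index by
$a\,f^*\iota$, so Theorem~\ref{thm:sigma} forces $f^*\iota=w_8(M)$.

These steps replace three parts of \cite{CY}. There, Theorem~\ref{thm:W7} rests
on the spin$^c$ bordism of Eilenberg--MacLane spaces, on work of Landweber and
Stong \cite{LS} and on a $10$-manifold from \cite{DMW}; Yang \cite{Y25} has since
extended that method to higher dimensions. The appearance of $w_8$ rests on
Heaps's theorem and a computation of $\Omega_9^{Spin}(\R P^\infty)$, in which a
$d_3$-differential is found from the $k$-invariant of $G/PL$. The identification
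of $\sigma$ uses $SU$-bordism, surgery and separate work of Crowley on
$\wh\phi$. We need none of these, nor the obstruction formulas of Massey and
Thomas. Like \cite{CY}, we do use the classical computation of
$\Omega_9^{Spin}$.

\subsection{The invariants $\Omega$ and $\wh\phi$}\label{ss:invariants}
We use only the definitions of these invariants.

Let $K(\Z,6)\to P\to K(\Z,4)$ be the principal fibration with $k$-invariant
$\beta\Sq^2\rho\iota_4$, where $\iota_n$ denotes a fundamental class. Two classes
in $H^8(P;\Z/2)$ restrict to $\Sq^2\rho\iota_6$ on the fibre, and they differ by
$\rho\iota_4^2$. For one of them, $\omega$, Thomas's operation
\cite[\S1]{Th67} is given by
\[
\Omega(u)=\{\,g^*\omega\mid g\colon X\to P\text{ lifts }u\in H^4(X)\,\}.
\]
The choice of $\omega$ is normalised by requiring that
$\Omega(c_2)=\{\rho c_2^2\}$ for the Hopf $SU(2)$-bundle over $\Ha P^2$. This is
the normalisation in Thomas's obstruction formula, as used in
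\cite[\S3.2]{CY}.

Next put $Y:=K(\Z/2,5)$, so that $\pi_{10}^s(Y)\cong\Z/2$. Consider a bordism
theory $\Omega_*^B$ whose universal Wu class $v_6\in H^6(B;\Z/2)$ is zero. Brown
\cite[\S1]{Br} shows that $\pi^s_{10}(Y)\to\wt\Omega_{10}^B(Y)$ is injective, and
chooses a homomorphism $h\colon\wt\Omega^B_{10}(Y)\to\Z/4$ which is non-zero on
its image. The Brown quadratic form of a closed $10$-dimensional $B$-manifold
$N$ is then
\[
\varphi\colon H^5(N;\Z/2)\to\Z/4,\qquad \varphi(y)=h[N,y].
\]
Let $e$ generate $H^1(S^1;\Z/2)$. On $N=M\times S^1$ the function
$x\mapsto\varphi(x\times e)$ is linear, with values in $\Z/2\subset\Z/4$.
Following \cite[\S1.4]{CY}, $\wh\phi$ is defined by
\[
\an{x\cup\wh\phi,[M]}=\varphi(x\times e)\qquad\text{for all }x\in H^4(M;\Z/2).
\]
This requires a $v_6$-orientation of $M$, and $\wh\phi(M,s)$ is formed with the
one induced by $s$. That orientation is canonical, since $v_6=0$ on $BSpin$ and
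$H^5(BSpin;\Z/2)=0$. We will see in \eqref{eq:sigma} that $h$ plays no role.

\subsection{Remarks on earlier work}
Several of our ingredients come from elsewhere. The use of the index for the
top obstruction, and of $\Omega_9^{Spin}$ to compare it with $\sigma$, follows
\cite[\S4]{CY}. Lemma~\ref{lem:top}(b) and its proof are due to Yang
\cite[\S2]{Y16}, and Lemma~\ref{lem:Omega} is in essence due to Thomas
\cite{Th67}. Splitting off the top cell by the spin$^c$ index and then comparing
real with complex $K$-theory is the method of \v Cadek, Crabb and Van\v zura
\cite{CCV} in dimension $8$; Lemma~\ref{lem:extend} applies it with $\Q/\Z$
coefficients. Degree $4$ classes on $10$-manifolds are studied through bundles,
with structure group $E_8$, in \cite{DMW}. A companion of
Proposition~\ref{prop:sq4sq2}, with the torsion hypothesis placed on the
spin$^c$ structure, is noted in \cite{T26}.

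The count of framed circles in Lemma~\ref{lem:index} is familiar from cohomotopy
\cite{KMT,Ko}. The value of $\sigma$ in Lemma~\ref{lem:HP2}, and the Adem
relation behind it, go back to Brown and Peterson \cite[Theorem 1.1]{BP}. The
principle that two universal quadratic forms differ by a characteristic class is
Brown's \cite{Br}. For the related results of Ochanine and Klaus on Kervaire
invariants and mod~$2$ indices in dimensions $8k+2$, see \cite{Kl}.

\subsection{Organisation}
Theorem~\ref{thm:W7} is proved in Section~\ref{s:W7} and
Theorem~\ref{thm:sphere} in Section~\ref{s:sphere}. Section~\ref{s:top} contains
the proofs of Theorems~\ref{thm:main} and~\ref{thm:sigma}.

\section{The class $W_7$ of a spin$^c$ $9$-manifold}\label{s:W7}

We begin with some standard facts. The complement $\mdot$ of an open disc in $M$
has the homotopy type of an $8$-complex, and $M/\mdot=S^9$. With any
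coefficients there is the Bott exact sequence
\begin{equation}\label{eq:bott}
K^n(X)\xra{~r~}KO^n(X)\xra{~\eta~}KO^{n-1}(X)\xra{\otimes\C}K^{n-1}(X),
\end{equation}
where $\eta$ is the stable Hopf map. By \cite[Theorem 1.2]{Th62} there are
classes $q_i\in H^{4i}(BSpin)$ with
\[
p_1=2q_1,\qquad p_2=q_1^2+2q_2,\qquad \rho q_1=w_4,\qquad \rho q_2=w_8.
\]
The class $q_1$ is additive, is independent of the spin structure, and equals
$-c_2$ on $SU$-bundles \cite[\S2]{CCV}. Since $p_1$ and $p_2$ take the values
$\pm2$ and $\pm6$ on generators of $\pi_4(BSpin)$ and $\pi_8(BSpin)$ \cite{BM},
the corresponding values of $q_1$ and $q_2$ are $\pm1$ and $\pm3$. In particular
$w_8(b)=\iota$. For a spin bundle, Wu's formula gives
\begin{equation}\label{eq:wuspin}
\Sq^2w_4=w_6,\qquad \Sq^4w_6=w_4w_6+w_{10},\qquad \Sq^2w_8=w_{10}.
\end{equation}

In this section and the next we assume that $W_3(M)=0$, fix an integral lift $c$
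of $w_2(M)$, and write
\[
\xi:=\wt{TM}-r(l_c),\qquad p:=p_c(M)=-q_1(\xi).
\]
Then $w(M)=(1+\rho c)\,w(\xi)$, so $w_4(M)=w_4(\xi)=\rho p$. The only Wu classes
of positive degree that can be non-zero on an orientable $9$-manifold are $v_2$
and $v_4$. Hence $w(M)=\Sq(v)$ gives
\begin{equation}\label{eq:wuM}
v_2=\rho c,\qquad v_4=\rho(p+c^2),\qquad w_6(M)=\Sq^2v_4=\Sq^2\rho p,\qquad
w_8(M)=v_4^2 .
\end{equation}

Theorem~\ref{thm:W7} is a consequence of the following statement.

\begin{proposition}\label{prop:sq4sq2}
If $t\in H^3(M)$ is a torsion class, then $\Sq^4\Sq^2\rho t=0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:W7}]
By the universal coefficient theorem, $w_6(M)$ has an integral lift if it
vanishes on the torsion of $H_6(M)$. By Poincar\'e duality we must therefore
show that $x\,w_6(M)=0$ whenever $x=\rho t$ with $t\in H^3(M)$ torsion. The class
$\Sq^2(xv_4)=v_2xv_4$ is the reduction of a torsion element of
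$H^9(M)\cong\Z$, so it is zero. As $\Sq^1x=0$, the Cartan formula gives
\[
x\,w_6(M)=x\,\Sq^2v_4=v_4\,\Sq^2x=\Sq^4\Sq^2x=0. \qedhere
\]
\end{proof}

To prove the proposition we build a bundle over $\Sigma\mdot$ and extend it by
means of the next lemma.

\begin{lemma}\label{lem:extend}
Every torsion element $\alpha\in\wt{KO}(\Sigma\mdot)=\wt{KO}{}^{-1}(\mdot)$
extends over $\Sigma M$.
\end{lemma}

\begin{proof}
Write $\alpha$ as the Bockstein of a class
$\alpha'\in\wt{KO}{}^{-2}(\mdot;\Q/\Z)$. It suffices to extend $\alpha'$ over
$M$, and the obstruction to doing so is the coboundary
\[
\delta\alpha'\in\wt{KO}{}^{-1}(S^9;\Q/\Z)=KO^{-10}(\pt;\Q/\Z).
\]
Since $M$ is spin$^c$, it has a fundamental class in complex $K$-homology
\cite{ABS}. Evaluation on this class is a left inverse to
$\wt K^*(S^9;\Q/\Z)\to\wt K^*(M;\Q/\Z)$. So $\delta=0$ in complex $K$-theory, and
$\delta\alpha'$ complexifies to zero. By \eqref{eq:bott} it lies in
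$\eta\cdot KO^{-9}(\pt;\Q/\Z)$. But $KO^{-9}(\pt;\Q/\Z)=0$, because
$KO^{-9}(\pt)$ is finite and $KO^{-8}(\pt)$ is torsion free.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sq4sq2}]
Let $u\in H^4(\Sigma M)$ be the suspension of $t$. The homotopy fibre of
\[
(q_1,q_2)\colon BSpin\to K(\Z,4)\times K(\Z,8)
\]
is $6$-connected, with $\pi_7=\Z/3$ and $\pi_8=0$. So the only obstruction to
lifting $(u,0)$ over the $9$-complex $\Sigma\mdot$ lies in
$H^8(\Sigma\mdot;\Z/3)$. Precomposing with the degree $3$ map of the suspension
coordinate kills it. Thus there is a stable spin bundle $\alpha$ over
$\Sigma\mdot$ with $q_1(\alpha)=3u$ and $q_2(\alpha)=0$.

The rational Pontrjagin classes of $\alpha$ vanish, so $\alpha$ is torsion, and
by Lemma~\ref{lem:extend} it extends over $\Sigma M$. Restriction to
$\Sigma\mdot$ is injective on mod~$2$ cohomology in degrees at most $9$. Hence
the extension is spin and has $w_4=\rho u$ and $w_8=0$. Cup products vanish on a
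suspension, so \eqref{eq:wuspin} gives
\[
\Sq^4\Sq^2\rho u=w_4w_6+\Sq^2w_8=0 .
\]
The result follows because Steenrod squares commute with suspension.
\end{proof}

\section{The tangent bundle modulo complex bundles}\label{s:sphere}

In this section we prove Theorem~\ref{thm:sphere}. We first express $\Omega$ in
terms of Chern classes.

\begin{lemma}\label{lem:Omega}
If $u\in H^4(M)$ and $\beta\Sq^2\rho u=0$, then
\[
\Omega(u)=\{\,\rho(c_4(E)+u^2)\mid E\in\wt K(M),\ c_1(E)=0,\ c_2(E)=u\,\}.
\]
In particular, such classes $E$ exist.
\end{lemma}

\begin{proof}
The first $k$-invariant of $BSU$ is $\beta\Sq^2\rho\iota_4$, so $c_2$ lifts to a
map $j\colon BSU\to P$ whose homotopy fibre is $7$-connected with $\pi_8=\Z$;
see \cite[\S2]{CCV}. The only obstruction to lifting a map $M\to P$ through $j$
lies in $H^9(M)\cong\Z$. It is pulled back from $H^9(P)$, which is finite
because $P$ is rationally $K(\Q,4)\times K(\Q,6)$. Hence every map $M\to P$
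lifts to $BSU$.

It remains to identify $j^*\omega$. The group $H^8(BSU;\Z/2)$ has basis
$\rho c_2^2,\ \rho c_4$, and $j^*$ is injective in degree $8$. The class $\omega$
is neither $0$ nor $\rho\iota_4^2$, since it is non-zero on $K(\Z,6)$. So
$j^*\omega$ is $\rho c_4$ or $\rho(c_4+c_2^2)$, and the normalisation on
$\Ha P^2$ selects the latter.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
By \eqref{eq:wuM} and Theorem~\ref{thm:W7} we have
$\beta\Sq^2\rho p=W_7(M)=0$. So $\Omega(p)$ is defined and Lemma~\ref{lem:Omega}
applies. We consider decompositions
\begin{equation}\label{eq:decomp}
\xi=r(E)+f^*b,\qquad E\in\wt K(M),\quad c_1(E)=0,\quad c_2(E)=p,\quad
f\colon M\to S^8 .
\end{equation}

Every $E$ with $c_1(E)=0$ and $c_2(E)=p$ occurs in such a decomposition. Indeed,
$\xi-r(E)$ is spin with $q_1=0$, so its classifying map lifts to the
$7$-connected cover $BString$ of $BO$. The groups $\pi_8(BO)$ and $\pi_9(BO)$
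are generated by $b$ and $b\eta$. So $b\colon S^8\to BString$ is $9$-connected,
and the classifying map lifts further to $S^8$.

The maps $f$ that occur are exactly the members of $\F(M)$. Those that occur
clearly belong to $\F(M)$, which is therefore not empty. Conversely, if
$f\in\F(M)$, then $\xi-f^*b=r(E')$ for some $E'$. As this bundle is spin,
$c_1(E')=2x$ for some $x$. The class $E=E'-l_x+l_{-x}$ has $r(E)=r(E')$ and
$c_1(E)=0$, and then $c_2(E)=-q_1(\xi-f^*b)=p$.

Finally we compare $w_8$ on the two sides of \eqref{eq:decomp}. By
\eqref{eq:wuspin} and \eqref{eq:wuM}, both $w_6(\xi)$ and $w_6(M)$ equal
$\Sq^2\rho p$. The degree $6$ part of $w(M)=(1+\rho c)\,w(\xi)$ therefore gives
$\rho(cp)=0$, and applying $\Sq^2$ gives $\rho c\cdot w_6(\xi)=0$. The degree $8$
part now reads $w_8(\xi)=w_8(M)=\rho(p^2+c^4)$. Since $w(f^*b)=1+f^*\iota$ and
$\rho c^4=\Sq^2\rho(c^3)$, every decomposition \eqref{eq:decomp} satisfies
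\[
f^*\iota=w_8(\xi)+\rho c_4(E)=\rho(c_4(E)+p^2)+\Sq^2\rho(c^3).
\]
The last term lies in the indeterminacy of $\Omega$. By Lemma~\ref{lem:Omega},
the right-hand side runs through the coset $\Omega(p)$ as $E$ varies.
\end{proof}

\section{The top cell and the mod $2$ index}\label{s:top}

\subsection{The proof of the main theorem}
Let $\tau\in\wt{KO}(M)$ be the pull-back of the generator of
$\wt{KO}(S^9)\cong\Z/2$ along the collapse $M\to S^9$. It generates the kernel
of restriction to $\mdot$.

\begin{lemma}\label{lem:top}
\textup{(a)} If $f\colon M\to S^8$ has $f^*\iota=0$, then $f^*b$ is congruent to
$0$ or $\tau$ modulo $\im r$.

\textup{(b)} If $w_2(M)\neq0$, then $\tau\in\im r$.
\end{lemma}

\begin{proof}
(a) The map $f$ pulls the generator of $H^8(S^8)$ back to an even class $2z$.
Represent the Poincar\'e dual of $z$ by an embedded circle, frame its normal
bundle, and let $g\colon M\to S^8$ be the Pontrjagin--Thom map. By Hopf's
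theorem, $f$ is homotopic on $\mdot$ to $g$ followed by a map of degree $2$.
Hence $f^*b-2g^*b\in\{0,\tau\}$, and $2g^*b=r(g^*b\otimes\C)$.

(b) By \eqref{eq:bott} we must show that $\eta\tau=0$. This class comes from the
top cell, so it lies in the subgroup $E_\infty^{9,-10}\subseteq KO^{-1}(M)$ given
by the Atiyah--Hirzebruch spectral sequence. The differential
$d_2\colon E_2^{7,-9}\to E_2^{9,-10}$ is
$\Sq^2\colon H^7(M;\Z/2)\to H^9(M;\Z/2)$ \cite[(1.3)]{Fu}. This is multiplication
by $w_2(M)\ne0$, so it is onto and $E_\infty^{9,-10}=0$.
\end{proof}

\begin{lemma}\label{lem:index}
Let $s$ be a spin structure on $M$. Then $\ind_s$ vanishes on $\im r$, and
$\ind_s(\tau)=1$. For $f\colon M\to S^8$ and $a\in H^1(M;\Z/2)$,
\[
\ind_{s+a}(f^*b)-\ind_s(f^*b)=\an{a\,f^*\iota,[M]}.
\]
\end{lemma}

\begin{proof}
Since $r$ is a map of $KO$-modules, $\ind_s\circ r$ factors through
$K^{-9}(\pt)=0$. The collapse $M\to S^9$ preserves fundamental classes, so
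$\ind_s(\tau)=1$.

Make $f$ smooth and let $\gamma$ be the preimage of a regular value. It is a
normally framed union of circles dual to $f^*\iota$, so it inherits a spin
structure from $s$. The number $\ind_s(f^*b)$ is the image of $[M,s,f]$ under
\[
\wt\Omega_9^{Spin}(S^8)\cong\Omega_1^{Spin}\cong KO^{-1}(\pt)\cong KO^{-9}(\pt).
\]
It therefore counts, mod~$2$, the non-bounding components of $\gamma$. Passing
to $s+a$ changes the spin structure on exactly those components on which $a$ is
non-zero. So the count changes by $\an{a,[\gamma]}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:sigma}]
We use the criterion \eqref{eq:contact}. A stable complex structure forces
$W_3(M)=0$, as does each of (a) and (b). So we may assume that $W_3(M)=0$.

Suppose that $w_2(M)\ne0$. If $\wt{TM}\in\im r$, then the constant map lies in
$\F(M)$, and $\Omega(p_c(M))=0$ by Theorem~\ref{thm:sphere}. Conversely, if
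$\Omega(p_c(M))=0$, the same theorem provides $f\in\F(M)$ with $f^*\iota=0$.
Then $\wt{TM}\in\im r$ by Lemma~\ref{lem:top}.

Suppose that $w_2(M)=0$, and choose $f\in\F(M)$. By Theorem~\ref{thm:sigma}(a)
and Lemma~\ref{lem:index},
\[
\sigma(M,s)=\ind_s(\wt{TM})=\ind_s(f^*b)
\]
for every spin structure $s$. Comparing the effect of $s\mapsto s+a$ on the two
ends gives $a\,w_8(M)=a\,f^*\iota$ for all $a$, and so $f^*\iota=w_8(M)$.

If $\wt{TM}\in\im r$, we may take $f$ constant, and then $w_8(M)=0$ and
$\sigma(M,s)=0$ for every $s$. Conversely, let $w_8(M)=0$ and $\sigma(M,s)=0$
for some $s$. By Lemma~\ref{lem:top}(a), $\wt{TM}$ is congruent to $0$ or $\tau$
modulo $\im r$. Since $\ind_s(\wt{TM})=0$ and $\ind_s(\tau)=1$, it is congruent
to $0$.
\end{proof}

\subsection{The index and $\sigma$}
It remains to prove Theorem~\ref{thm:sigma}. Recall that $Y=K(\Z/2,5)$. For a
connected space $B$ over $BSO$ there is an exact sequence
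\begin{equation}\label{eq:exact}
\Z/2\cong\pi_{10}^s(Y)\to\wt\Omega^B_{10}(Y)\to H_5(B;\Z/2),
\end{equation}
in which $[N,y]$ is sent to the image of $y\cap[N]$. To see this, let $MB$ be
the Thom spectrum and smash the cofibration $S^0\to MB\to MB/S^0$ with $Y$. By
the Freudenthal theorem, the cofibre of
$\iota_5\colon\Sigma^\infty Y\to\Sigma^5H\Z/2$ is $10$-connected. As $MB/S^0$ is
$0$-connected, it follows that
\[
\pi_{10}\bigl((MB/S^0)\wedge Y\bigr)\cong H_5(MB/S^0;\Z/2)\cong H_5(B;\Z/2).
\]

For $B=BSpin$ the last group in \eqref{eq:exact} is zero, so Brown's injection
$\Z/2\to\wt\Omega_{10}^{Spin}(Y)$ is an isomorphism. The Brown form of a spin
$10$-manifold $N$ is therefore just $y\mapsto[N,y]$, and
\begin{equation}\label{eq:sigma}
\sigma(M,s)=[M\times S^1,\,w_4(M)\times e]\in\wt\Omega_{10}^{Spin}(Y)\cong\Z/2 .
\end{equation}
Here the last circle has a fixed spin structure, and either choice will do in
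what follows. The class $w_4$ and the stable tangent bundle extend over any
bordism. Hence both $\sigma(M,s)$ and $\ind_s(\wt{TM})$ define homomorphisms
$\Omega_9^{Spin}\to\Z/2$. We need to evaluate them on just one non-trivial
example.

\begin{lemma}\label{lem:HP2}
Both homomorphisms are non-zero on $S^1_\eta\times\Ha P^2$, where $S^1_\eta$ is
the non-bounding spin circle.
\end{lemma}

\begin{proof}
Taking the product with $S^1_\eta$ is multiplication by $\eta$. For a suitable
generator $u\in H^4(\Ha P^2)$ we have $p_1=2u$, $p_2=7u^2$ and $w_4=\rho u$. The
index of the reduced tangent bundle of $\Ha P^2$ is
\[
\Bigl\langle\Bigl(1-\frac{p_1}{24}\Bigr)
\Bigl(p_1+\frac{p_1^2-2p_2}{12}\Bigr),[\Ha P^2]\Bigr\rangle
=-\frac16-\frac56=-1\in KO^{-8}(\pt)=\Z,
\]
and its product with $\eta$ is non-zero.

By \eqref{eq:sigma}, the value of $\sigma$ is $\eta g$, where
$g=[\Ha P^2\times S^1,\rho u\times e]\in\pi_9(MSpin\wedge Y)$. Let $U$ be the
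mod~$2$ Thom class and put $z=U\otimes\Sq^4\iota_5$. Then $g^*z\neq0$, because
$\Sq^4(\rho u\times e)=\rho u^2\times e\ne0$. We have $\Sq^1U=\Sq^2U=0$ and
$\Sq^6\iota_5=0$, so the Adem relation $\Sq^2\Sq^4=\Sq^6+\Sq^1\Sq^4\Sq^1$ gives
\[
\Sq^2z=\Sq^1(U\otimes\Sq^4\Sq^1\iota_5).
\]
If $\eta g$ were zero, $g$ would extend over $S^9\cup_\eta D^{11}$. On that
complex the left-hand side would be non-zero, since $\Sq^2$ detects $\eta$. The
right-hand side would be zero, since there is no cohomology in degree $10$.
Hence $\eta g\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sigma}]
(a) The group $\Omega_9^{Spin}$ is $(\Z/2)^2$ \cite{ABP}, and some homotopy
sphere represents a non-zero element of it \cite[Theorem 2]{Mi}. Homotopy
spheres are stably parallelisable \cite[Theorem 3.1]{KM}, so both homomorphisms
vanish on this element. By Lemma~\ref{lem:HP2} both are non-zero. Thus they have
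the same kernel and are equal.

(b) Take $B=BSpin\times\R P^\infty$, so that a $B$-manifold is a spin manifold
$(N,s)$ with a class $a\in H^1(N;\Z/2)$. The homomorphism
\[
\wt\Omega_{10}^B(Y)\to\wt\Omega_{10}^{Spin}(Y)\cong\Z/2,\qquad
[N,s,a,y]\mapsto[N,s+a,y]-[N,s,y],
\]
vanishes on the image of $\pi_{10}^s(Y)$, because $a=0$ there. By
\eqref{eq:exact} it is given by $\an{\theta\,y,[N]}$ for a universal class
$\theta\in H^5(B;\Z/2)$. This group has basis $a\,w_4,\ a^5$. So by
\eqref{eq:sigma} there are constants $\varepsilon,\varepsilon'\in\Z/2$,
independent of $M$, $s$ and $a$, with
\[
\sigma(M,s+a)-\sigma(M,s)
=\an{\varepsilon\,a\,w_4(M)^2+\varepsilon'a^5w_4(M),[M]}.
\]
By \eqref{eq:wuM} with $c=0$, we have $v_2=0$, $v_4=w_4(M)$ and
$w_4(M)^2=w_8(M)$. In particular,
\[
a^5w_4(M)=\Sq^4(a^5)=a^9=\Sq^2(a^7)=v_2\,a^7=0 .
\]
The difference is therefore $\varepsilon\an{a\,w_8(M),[M]}$. Finally
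$\varepsilon=1$, because $\sigma$ takes both values on $S^1\times\Ha P^2$: it is
$0$ for the bounding spin structure on the circle, and $1$ for the other by
Lemma~\ref{lem:HP2}.
\end{proof}

\end{document}
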